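# An O(L^{-2/3}) remainder in the Helffer–Kachmar formula for vanishing magnetic fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Helffer and Kachmar related the Ginzburg–Landau energy $E(L)$ of a field vanishing along a line to the bulk energy $g$ by $E(L)=2L^{-4/3}\int_0^1g+O(L^{-1})$. We reduce the remainder to $O(L^{-2/3})$, which doubles the exponent of the relative error. This follows from a local estimate valid for every slowly varying $C^2$ field, whatever its zero set. For the full Ginzburg–Landau functional with a variable field of order $\kappa^2$, the same estimate lowers the known remainders $\kappa^{15/8}$ and $\kappa^{7/4}$ to $\kappa^{4/3}$.

## 1. Introduction

Write $\nabla_A=\nabla-iA$, $A_0(x)=\frac12(-x_2,x_1)$ and $Q_r=(-r/2,r/2)^2$. The bulk energy of Sandier and Serfaty [SS] is
$$
g(b)=\lim_{r\to\infty}\frac1{r^2}\inf_{u\in H^1_0(Q_r)}\int_{Q_r}\Big(b|\nabla_{A_0}u|^2-|u|^2+\tfrac12|u|^4\Big).
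$$
For an integer $k\ge1$, the potential $A_k=(-x_2^{k+1}/(k+1),0)$ generates the field $x_2^k$. With $\mathcal S_R=(-R/2,R/2)\times\mathbb R$, set
$$
E_k(L)=\lim_{R\to\infty}\frac1R\inf_{u\in C_c^\infty(\mathcal S_R)}\int_{\mathcal S_R}\Big(|\nabla_{A_k}u|^2-L^{-2/3}|u|^2+\tfrac12L^{-2/3}|u|^4\Big).
$$
The limit exists by subadditivity. Since $C_c^\infty$ is dense in the Dirichlet magnetic Sobolev space, $E:=E_1$ is the reference function of [HK1, HK2].

We also consider the full ground state energy. Let $\Omega\subset\mathbb R^2$ be bounded, smooth and simply connected, and let the applied field be $\sigma\kappa^2B_0$. Put
$$
E_{\rm gs}=\inf_{(\psi,\mathbf A)\in H^1\times H^1}\int_\Omega\Big(|\nabla_{\mathbf A}\psi|^2-\kappa^2|\psi|^2+\tfrac{\kappa^2}2|\psi|^4+|\operatorname{curl}\mathbf A-\sigma\kappa^2B_0|^2\Big),
$$
$$
\mathcal R=E_{\rm gs}-\kappa^2\int_\Omega g(\sigma|B_0|)\,dx .
$$

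### Previous results

The main theorem of Helffer and Kachmar [HK2] is $E(L)=2L^{-4/3}\int_0^1g+o(L^{-4/3})$ as $L\to0$. Their Theorems 3.1 and 4.1 give the two-sided remainder $O(L^{-1})$, which to my knowledge has not been improved. The later paper [KN] treats the opposite regime, where $L$ approaches the value at which $E$ vanishes.

Theorem 4.1 in the arXiv version of [HK2] states a one-sided upper remainder $CL^{-1/3}$, but its proof does not give this. The error term obtained there is $CL^{-1/3}|\mathcal D_\ell|$, and $\mathcal D_\ell$ contains a rectangle of width $R$ and height of order $L^{-2/3}$. This error is therefore of order $L^{-1}$ per unit length. In any case, the lower bound of [HK2] has remainder $L^{-1}$.

For the full functional with a smooth variable field satisfying $|B_0|+|\nabla B_0|>0$, the best estimates I know are these.

* For $\sigma$ of order one, Attar [A1] proved $\mathcal R=O(\kappa^{15/8})$, and $\mathcal R=O(\kappa^{7/4})$ if $B_0$ does not vanish.
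* For $1\ll\sigma\ll\kappa$, Helffer and Kachmar [HK1, HK2] proved $\mathcal R=o(\kappa^2/\sigma)$.

### New results

**Theorem 1.** *As $L\to0_+$,*
$$
\boxed{\;E(L)=2L^{-4/3}\int_0^1g(b)\,db+O(L^{-2/3}).\;}
$$
*More generally, for every integer $k\ge1$,*
$$
E_k(L)=2L^{-\frac{2k+2}{3k}}\Big(\int_0^1g(t^k)\,dt+O\big(L^{\frac{2k+4}{9k}}\big)\Big).
$$

To state the underlying estimate, put
$$
\gamma=g+\tfrac12,\qquad W(u)=\tfrac12(1-|u|^2)^2,\qquad e_A(u)=|\nabla_Au|^2+W(u).
$$
For a bounded open set $S$ and a field $B\in C^2(\mathbb R^2)$, define
$$
M(B;S)=\inf_{u\in H^1_0(S)}\int_Se_A(u),\qquad p(S)=\big|\{x\in\mathbb R^2:\operatorname{dist}(x,\partial S)<1\}\big| .
$$
Here $A$ is any $C^1$ potential with $\operatorname{curl}A=B$ on a convex neighbourhood of $\overline S$. By gauge invariance the choice does not matter.

**Theorem 2.** *There is a universal constant $C$ with the following property. Let $0<\varepsilon\le1$ and let $K$ be an open square of side $1/\varepsilon$. Suppose that $|\nabla B|\le\varepsilon$ and $|D^2B|\le\varepsilon^2$ on the concentric square of side $3/\varepsilon$. Then, for every open $S\subset K$,*
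$$
\Big|M(B;S)-\int_S\gamma(|B|)\Big|\le Cp(S)+C\varepsilon^{2/3}\int_K\log^2\Big(e+\frac1{|B|+\varepsilon^{1/3}}\Big)dx .
$$

**Theorem 3.** *Let $B_0$ be $C^2$ near $\overline\Omega$ and fix $0<\sigma_0<\sigma_1$. There are $c,C>0$ such that the following hold for large $\kappa$.*

*(a) If $|B_0|+|\nabla B_0|>0$ on $\overline\Omega$, then $|\mathcal R|\le C\kappa^{4/3}\sigma^{-1/3}$ for $\sigma_0\le\sigma\le c\kappa$.*

*(b) With no assumption on the zeros of $B_0$, $|\mathcal R|\le C\kappa^{4/3}\log^2\kappa$ for $\sigma_0\le\sigma\le\sigma_1$. The logarithm can be dropped if $\log^2|B_0|$ is integrable near $\overline\Omega$.*

I do not claim that these remainders are optimal, and I do not decide whether the one-sided bound $CL^{-1/3}$ is true.

### Method

Cutting into squares of side $\ell$ costs $1/\ell$ per unit area. The earlier proofs freeze the field on each square by approximating the potential. This costs $\varepsilon\ell^2$ and leads to the rate $\varepsilon^{1/3}$.

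We instead make the field exactly constant by a nearly conformal change of variables. This leaves a slowly varying weight in front of $W$. For the upper bound we remove its first-order effect by averaging over translations. For the lower bound we write the weight as a convex combination of two constants and use the layer-cake formula. The cost becomes $(\varepsilon\ell)^2$, which leads to the rate $\varepsilon^{2/3}$. We use no smoothness of $g$ beyond concavity: a level-set estimate handles the measure $g''$.

The cutoff and tiling arguments in Section 2 are standard [SS, FK]. Averaging over translations is familiar from the electron gas [LLS]. Conformally deformed lattices are known in physics as conformal crystals, and the Jacobian correction in Lemma 6 is a Knothe–Rosenblatt triangular map.

## 2. Preliminaries

Constants in Sections 2–4 are universal unless indicated. We write $X\asymp Y$ for two-sided bounds with such constants.

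We use two known facts about $\gamma$.

* It is continuous, nondecreasing and concave on $[0,\infty)$, with $\gamma(0)=0$ and $\gamma=\frac12$ on $[1,\infty)$. See [SS, FK] and [A1, Theorem 2.1].
* $\gamma(b)=\frac b2\log\frac1b\,(1+o(1))$ as $b\to0$. See [K] and [A2, Theorem 2.1].

Thus $\mu=-\gamma''$ is a nonnegative measure on $(0,\infty)$, carried by $(0,1]$, and
$$
\mu((t,\infty))=\gamma'_+(t)\le\frac{\gamma(t)}t\le C\log(e+1/t).\tag{1}
$$
A dilation in the definition of $g$ gives $\gamma(b)=\lim_{r\to\infty}M(b;Q_r)/r^2$ for $b>0$.

Clearly $p(S\cap S')\le p(S)+p(S')$, and a convex set of diameter $r$ has $p\le C(r+1)$. If $\Phi$ is a 2-Lipschitz diffeomorphism defined near $\overline S$, then $p(\Phi(S))\le Cp(S)$. Indeed, a maximal 1-separated subset of $\partial S$ has at most $4p(S)/\pi$ points, and the discs of radius 3 about their images cover the unit neighbourhood of $\partial\Phi(S)$.

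For disjoint squares $Q$ of sides $\ell_Q\ge1$ we have
$$
\sum_Qp(S\cap Q)\le Cp(S)+C\sum_Q\ell_Q,\tag{2}
$$
because a unit disc meets a bounded number of them.

**Lemma 4 (cutting).** *Let $Z$ be closed and $u\in H^1(S)$. There is $\tilde u\in H^1(S)$, vanishing where $u=0$ and where $\operatorname{dist}(\cdot,Z)\le\frac12$, such that*
$$
e_A(\tilde u)\le e_A(u)+C\mathbf 1_{\{\operatorname{dist}(\cdot,Z)<1\}} .
$$
*In particular,*
$$
M(B;S)\le\int_Se_A(u)+Cp(S)\qquad\text{for all }u\in H^1(S).\tag{3}
$$
*If finitely many disjoint open sets $S_j\subset S$ cover $S$ up to a null set, then*
$$
M(B;S)\le\sum_jM(B;S_j)\le M(B;S)+C\sum_jp(S_j).\tag{4}
$$

*Proof.* Replacing $u$ by $u/\max(1,|u|)$ does not increase $e_A(u)$, so assume $|u|\le1$. Let
$$
\vartheta=\tfrac\pi2\min\{1,(2\operatorname{dist}(\cdot,Z)-1)_+\},\qquad \tilde u=u\sin\vartheta .
$$
By Cauchy–Schwarz,
$$
|\nabla_A\tilde u|^2=|\sin\vartheta\,\nabla_Au+u\cos\vartheta\,\nabla\vartheta|^2\le|\nabla_Au|^2+|\nabla\vartheta|^2 .
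$$
Also $W(\tilde u)\le\frac12$, and $\tilde u=u$ at distance at least 1 from $Z$. This proves the first claim. Taking $Z=\partial S$ gives (3). The first inequality in (4) follows by extension by zero, and the second by applying (3) on each $S_j$. ∎

If $B$ has one sign on each component of $S$, the standard inequality $\int|\nabla_Au|^2\ge\int|B||u|^2$ holds on $H_0^1(S)$. Hence
$$
|B|\ge1\text{ on }S\quad\Longrightarrow\quad M(B;S)=\tfrac12|S|=\int_S\gamma(|B|).\tag{5}
$$

**Lemma 5 (constant field).** *Let $b>0$, $t\in[\frac12,2]$, and let $U$ be a nonempty bounded open set.*

*(a) If $w\ge0$ is bounded and has mean $t$ on $U$, then*
$$
\inf_{v\in H^1(U)}\int_U\big(|\nabla_{bA_0}v|^2+wW(v)\big)\le t\gamma(b/t)|U| .
$$

*(b) If $\operatorname{diam}U\le r$ and $r\ge1$, then for all $v\in H^1(U)$,*
$$
\int_U\big(|\nabla_{bA_0}v|^2+tW(v)\big)\ge t\gamma(b/t)|U|-C(p(U)+r).
$$

*Proof.* The dilation $y=\sqrt t\,x$ changes $b$ to $b/t$, $w$ to $w/t$ and $|U|$ to $t|U|$. So we may take $t=1$.

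(a) The magnetic translation $v\mapsto e^{ibA_0(z)\cdot x}v(x-z)$ translates both $|v|$ and $|\nabla_{bA_0}v|$ by $z$. Extend $v\in H^1_0(Q_R)$ to the plane by magnetic translations along $R\mathbb Z^2$, and let $v_z$ be the magnetic translate of this extension by $z$. By periodicity, and since $\int_Uw=|U|$,
$$
\frac1{R^2}\int_{Q_R}dz\int_U\big(|\nabla_{bA_0}v_z|^2+wW(v_z)\big)=\frac{|U|}{R^2}\int_{Q_R}e_{bA_0}(v).
$$
Minimize over $v$ and let $R\to\infty$.

(b) The same extension shows that $M(b;Q_{nR})\le n^2M(b;Q_R)$. Letting $n\to\infty$ gives $M(b;Q)\ge\gamma(b)|Q|$ for every square $Q$. Choose $Q\supset\overline U$ of side $3r$ and put $U'=Q\setminus\overline U$. Then
$$
\gamma(b)|Q|\le M(b;U)+M(b;U')+\tfrac12p(U).
$$
By (a) and (3), $M(b;U')\le\gamma(b)(|Q|-|U|)+C(p(U)+r)$. Bounding $M(b;U)$ by (3) finishes the proof. ∎

## 3. The estimate on one square

Let $Q$ be a square of side $\ell\ge1$, centred at $0$, and let $\mathbb D_r$ be the disc of radius $r$ about $0$. In this section we assume
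$$
b:=B(0)>0,\qquad \delta:=\ell|\nabla B(0)|\le hb,\qquad \ell^2|D^2B|\le h^2b\ \text{ on }\mathbb D_{4\ell},\tag{6}
$$
where $h\le h_0$ and $h_0\le\frac14$ is a small universal constant. Put $\beta=B/b$ and $\alpha=\nabla B(0)/b$. Then $\beta=1+\alpha\cdot x+O(h^2)$ on $\mathbb D_{4\ell}$.

**Lemma 6.** *There is a 2-Lipschitz $C^2$ diffeomorphism $\Phi$ of $\mathbb D_\ell$ onto its image such that*
$$
\det D\Phi=\beta,\qquad |D\Phi^{T}\xi|^2=(1+O(h^2))\,\beta\,|\xi|^2\quad(\xi\in\mathbb C^2).
$$

*Proof.* By scaling take $\ell=1$. Identify $\mathbb R^2$ with $\mathbb C$ and set $\phi(z)=z+\bar\alpha z^2/4$. For small $h_0$, the map $\phi$ is injective on $\mathbb D_4$, and
$$
\phi(\mathbb D_1)\subset\mathbb D_2\subset\phi(\mathbb D_4).
$$
Moreover $|\phi'|^2=1+\alpha\cdot x+|\alpha|^2|x|^2/4$, so $\beta-|\phi'|^2=O(h^2)$ in $C^1(\mathbb D_4)$. Thus $J=(\beta/|\phi'|^2)\circ\phi^{-1}$ is $C^2$ and satisfies $\|J-1\|_{C^1(\mathbb D_2)}\le Ch^2$.

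On $\mathbb D_2$ define
$$
\Psi(X)=\Big(X_1,\int_0^{X_2}J(X_1,s)\,ds\Big).
$$
Then $\det D\Psi=J$ and $D\Psi=I+O(h^2)$. Since $\phi$ is conformal, $\Phi=\Psi\circ\phi$ satisfies both identities. It is injective and 2-Lipschitz because $D\Phi=I+O(h)$ on a convex set. ∎

The potential $A=D\Phi^T(bA_0\circ\Phi)$ has curl $b\det D\Phi=B$, and we work in this gauge. If $u=v\circ\Phi$, then $\nabla_Au=D\Phi^T\big((\nabla_{bA_0}v)\circ\Phi\big)$. So for open $S\subset Q$,
$$
\int_Se_A(u)=(1+O(h^2))\int_{\Phi(S)}\big(|\nabla_{bA_0}v|^2+wW(v)\big),\qquad w=\frac1\beta\circ\Phi^{-1}.\tag{7}
$$

**Proposition 7.** *Assume (6) and let $I=[b-2\delta,b+2\delta]$. For every open $S\subset Q$,*
$$
\Big|M(B;S)-\int_S\gamma(B)\Big|\le C\big(p(S)+\ell\big)+C\ell^2\big(h^2\gamma(b)+\delta\mu(I)\big),\tag{8}
$$
$$
M(B;S)\le C\big(p(S)+\ell^2\gamma(b)\big).\tag{9}
$$

*Proof.* Let $q=\gamma'_+(b)$ and $\omega=2\delta\mu(I)$. Let $T(s)=\gamma(b)+q(s-b)$ be the tangent line. By concavity, $0\le qb\le\gamma(b)$, $T\ge\gamma$, and
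$$
T-\gamma\le\omega\quad\text{on }I.\tag{10}
$$
On $[b/2,\infty)$ the function $T-\gamma$ has Lipschitz constant at most $2\gamma(b)/b$. For $x\in Q$, the value $B(x)$ lies within $Cbh^2$ of $b+\nabla B(0)\cdot x\in I$. Hence, on $Q$,
$$
0\le T(B)-\gamma(B)\le\omega+Ch^2\gamma(b),\qquad 0\le T(B)\le2\gamma(b).
$$
It therefore suffices to compare $M(B;S)$ with $\int_ST(B)$.

*Upper bound.* Let $\bar B$ be the mean of $B$ on $S$. The mean of $w$ on $\Phi(S)$ is $|S|/|\Phi(S)|=b/\bar B$. By Lemma 5(a), (7) and (3),
$$
M(B;S)\le(1+Ch^2)\gamma(\bar B)|S|+Cp(S)\le(1+Ch^2)\int_ST(B)+Cp(S).
$$
This gives (9) and the upper bound in (8).

*Lower bound.* Let $u=v\circ\Phi\in H^1_0(S)$ and put $F=|\nabla_{bA_0}v|^2\circ\Phi$. For open $S'\subset S$ and $t\in[\frac12,2]$, Lemma 5(b) on $\Phi(S')$ reads
$$
\int_{S'}\big(F+tW(u)-t\gamma(b/t)\big)\beta\,dx\ge-C(p(S')+\ell).\tag{11}
$$
Define
$$
\tau=\ell|\alpha|=\delta/b,\qquad t_\pm=1\pm\tau,\qquad\theta_\pm(x)=\tfrac12\big(1\mp\alpha\cdot x/\tau\big),
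$$
with $\theta_\pm=\frac12$ if $\alpha=0$. On $Q$ we have $0\le\theta_\pm\le1$ and $\theta_++\theta_-=1$. Moreover
$$
w_1:=\theta_+t_++\theta_-t_-=1-\alpha\cdot x,\qquad w_1\beta=1+O(h^2).
$$

Apply (11) with $t=t_\pm$ and $S'=S\cap\{\theta_\pm>s\}$. Since $Q\cap\{\theta_\pm>s\}$ is convex, $p(S')\le p(S)+C\ell$. Integrate over $s\in(0,1)$ and add the two inequalities. This gives
$$
\int_S\big(F+w_1W(u)\big)\beta\,dx\ge\sum_\pm\int_S\theta_\pm\,t_\pm\gamma(b/t_\pm)\,\beta\,dx-C(p(S)+\ell).\tag{12}
$$
Since $b/t_\pm\in I$, (10) gives
$$
t_\pm\gamma(b/t_\pm)\ge t_\pm T(b/t_\pm)-2\omega=t_\pm(\gamma(b)-qb)+qb-2\omega .
$$
The sum in (12) is therefore at least
$$
\int_S\big(w_1\beta\,(\gamma(b)-qb)+qB\big)-4\omega\ell^2\ge\int_ST(B)-C\ell^2\big(h^2\gamma(b)+\omega\big).
$$
By (7) and $w_1\beta=1+O(h^2)$, the energy $\int_Se_A(u)$ is at least $(1-Ch^2)$ times the left side of (12). Since $0\le T(B)\le2\gamma(b)$, the lower bound follows. ∎

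By complex conjugation $M(-B;S)=M(B;S)$. So the proposition also applies when $B(0)<0$, with $|B|$ in place of $B$.

## 4. Proof of Theorem 2

The left side of the asserted inequality is at most $|K|/2$. We may therefore assume that $\varepsilon$ is smaller than a universal constant. Put
$$
\eta=\varepsilon^{1/3},\qquad\lambda(t)=\log\Big(e+\frac1{|t|+\eta}\Big),\qquad\ell(t)=\varepsilon^{-2/3}\lambda(t)^{-2}.
$$
We use two elementary properties:
$$
\lambda(s)\le C_a\lambda(t)\ \text{ if }|s-t|\le a\eta,\qquad\quad\lambda(t)\asymp\log(e+1/t)\ \text{ if }t\ge\varepsilon^2.\tag{13}
$$

### 4.1. The partition

Divide $K$ into $\lceil1/\eta\rceil^2$ equal squares. On each of them $B$ oscillates by at most $2\eta$. Subdivide each into $n^2$ equal squares, where $n=\lceil\lambda(B(\text{centre}))^2\rceil$.

Denote the resulting squares by $Q$, with centres $c_Q$ and sides $\ell_Q$. Then
$$
1\le\ell_Q\le\varepsilon^{-2/3},\qquad\ell_Q\asymp\ell(B(x))\quad(x\in Q).
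$$
In particular,
$$
\sum_Q\ell_Q=\sum_Q\frac{|Q|}{\ell_Q}\le C\varepsilon^{2/3}\int_K\lambda(B)^2.\tag{14}
$$
Set
$$
b_Q=|B(c_Q)|,\qquad\delta_Q=\ell_Q|\nabla B(c_Q)|,\qquad\nu_Q=\varepsilon^2\ell_Q^2 .
$$
These satisfy
$$
\delta_Q\le\eta,\qquad\varepsilon^2\le\nu_Q\le\eta^2,\qquad\lambda(b_Q)\nu_Q\le C\eta^2.\tag{15}
$$

### 4.2. A level-set estimate

The next lemma needs no nondegeneracy of $B$.

**Lemma 8.** *For $a\ge1$ and every $t\in\mathbb R$,*
$$
\sum_{Q:\ |B(c_Q)-t|\le a\delta_Q}\delta_Q|Q|\le C_a\,\ell(t)^2 .
$$

*Proof.* Write $\ell=\ell(t)$ and let constants depend on $a$. By (13) and (15), every square in the sum has $\ell_Q\asymp\ell$. The squares with $|\nabla B(c_Q)|\le2\varepsilon^2\ell_Q$ contribute at most $C\varepsilon^2\ell^2|K|=C\ell^2$.

To treat the others, define on $K$
$$
r=(|\nabla B|^2+\varepsilon^4\ell^2)^{1/2},\qquad\zeta=\frac{B-t}{\ell r},\qquad X=(\arctan\zeta)\,\nabla B .
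$$
Then
$$
\operatorname{div}X=\frac{|\nabla B|^2}{\ell r(1+\zeta^2)}+(\arctan\zeta)\,\Delta B-\frac{\zeta}{1+\zeta^2}\,\frac{\nabla r\cdot\nabla B}{r}.
$$
Since $|\nabla r|\le\varepsilon^2$, the last two terms are $O(\varepsilon^2)$, and their integral over $K$ is $O(1)$. The flux of $X$ through $\partial K$ is also $O(1)$. Hence
$$
\int_K\frac{|\nabla B|^2}{r(1+\zeta^2)}\le C\ell.\tag{16}
$$

On each remaining square, $|\nabla B|\asymp|\nabla B(c_Q)|\asymp r$ and $|B-t|\le C\delta_Q$. So $|\zeta|\le C$ there, and the integrand in (16) is at least $c\,\delta_Q/\ell$. Summing over these squares proves the lemma. ∎

### 4.3. Regular squares

Put
$$
\Delta_Q=\Big|M(B;S\cap Q)-\int_{S\cap Q}\gamma(|B|)\Big|,\qquad P_Q=p(S\cap Q)+\ell_Q+\eta^2|Q| .
$$
Let $N=h_0^{-2}$. Call $Q$ *regular* if $b_Q\ge N(\delta_Q+\nu_Q)$.

On a regular square, (6) holds for $B$ or $-B$ with
$$
h=\max\{\delta_Q/b_Q,\ (\nu_Q/b_Q)^{1/2}\}\le h_0 .
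$$
By (1), (13) and (15),
$$
h^2\gamma(b_Q)\le C\eta^2+C\lambda(b_Q)\delta_Q^2/b_Q .
$$
Let $I_Q=[b_Q-2\delta_Q,b_Q+2\delta_Q]\subset[b_Q/2,3b_Q/2]$. If $b_Q>2$, then $\mu(I_Q)=0$ and $h^2\gamma(b_Q)\le C\eta^2$. If $b_Q\le2$, then $I_Q\subset[\varepsilon^2,3]$ and
$$
\lambda(b_Q)\frac{\delta_Q}{b_Q}\le C\int_{I_Q}\lambda(t)\frac{dt}t .
$$
Let $\tilde\mu$ be the restriction of $\mu+\lambda(t)\,dt/t$ to $[\varepsilon^2,3]$. In both cases (8) gives
$$
\Delta_Q\le CP_Q+C\delta_Q|Q|\,\tilde\mu(I_Q).
$$

By Fubini's theorem and Lemma 8, applied at the levels $t$ and $-t$,
$$
\sum_{Q\text{ regular}}\delta_Q|Q|\,\tilde\mu(I_Q)\le C\int\ell(t)^2\,d\tilde\mu(t)=C\varepsilon^{-4/3}\int\lambda^{-4}\,d\tilde\mu .
$$
For $j\ge0$, consider the set $(2^{1-j},2^{2-j}]\cap[\varepsilon^2,3]$. On it $\lambda\asymp1+j$, and by (1) its $\tilde\mu$-measure is at most $C(1+j)$. So the last integral is at most $C\sum_j(1+j)^{-3}$, and
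$$
\sum_{Q\text{ regular}}\Delta_Q\le C\sum_QP_Q+C\varepsilon^{-4/3}.\tag{17}
$$

### 4.4. The remaining squares

Suppose $b_Q<Nd$, where $d=\delta_Q+\nu_Q$. Write $B=B_1-B_2$ with $B_1=B+2Nd$ and $B_2=2Nd$. Both fields satisfy (6) on $Q$ with $h=h_0$, and their central values lie in $[Nd,3Nd]$.

Let $A^{(1)},A^{(2)}$ be potentials for $B_1,B_2$, and let $|u_1|,|u_2|\le1$. The product rule and the inequality $1-|u_1u_2|^2\le(1-|u_1|^2)+(1-|u_2|^2)$ give
$$
e_{A^{(1)}-A^{(2)}}(u_1\bar u_2)\le2e_{A^{(1)}}(u_1)+2e_{A^{(2)}}(u_2).
$$
Hence, by (9),
$$
M(B;S\cap Q)\le2M(B_1;S\cap Q)+2M(B_2;S\cap Q)\le Cp(S\cap Q)+C|Q|\gamma(3Nd).
$$
Also $|B|\le3Nd$ on $Q$, so $\int_{S\cap Q}\gamma(|B|)\le|Q|\gamma(3Nd)$.

By (1) and (13), $\gamma(3Nd)\le Cd\lambda(0)$. Since $b_Q\le2N\eta$, we also have $\lambda(0)\nu_Q\le C\eta^2$. Therefore
$$
\Delta_Q\le CP_Q+C\lambda(0)\delta_Q|Q| .
$$
If $\delta_Q\le\nu_Q$, the last term is absorbed in $CP_Q$. Otherwise $|B(c_Q)|\le2N\delta_Q$. By Lemma 8 with $t=0$, the sum of the last terms over those squares is at most $C\lambda(0)\ell(0)^2\le C\varepsilon^{-4/3}$. Thus (17) also holds for the sum over the non-regular squares.

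### 4.5. Conclusion

By (4), (2) and the two preceding subsections,
$$
\Big|M(B;S)-\int_S\gamma(|B|)\Big|\le C\sum_QP_Q+C\varepsilon^{-4/3}\le Cp(S)+C\sum_Q\ell_Q+C\varepsilon^{-4/3}.
$$
Now use (14) and $\varepsilon^{-4/3}=\varepsilon^{2/3}|K|\le\varepsilon^{2/3}\int_K\lambda(B)^2$. ∎

## 5. Proof of Theorem 1

Constants may now depend on $k$. Let $\varepsilon=L^{(k+2)/(3k)}$, so that $\varepsilon=L$ when $k=1$. The substitution $y=L^{-1/3}x$ gives
$$
L^{1/3}E_k(L)=\lim_{R\to\infty}\frac{G_R}R,\qquad G_R=\inf_{u\in C_c^\infty(\mathcal S_R)}\int_{\mathcal S_R}\big(e_A(u)-\tfrac12\big),
$$
where $A=\varepsilon^kA_k$ has field $B(y)=(\varepsilon y_2)^k$.

Let $P=(-R/2,R/2)\times(-1/\varepsilon,1/\varepsilon)$. Apply Lemma 4 with $Z=\{|y_2|=1/\varepsilon\}$. This costs at most $CR$. By (5), the parts of the cut function outside $P$ contribute a nonnegative amount to $\int(e_A-\frac12)$. Conversely, functions in $H_0^1(P)$ extend by zero. Thus
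$$
0\le M(B;P)-\tfrac12|P|-G_R\le CR .
$$

Let $n=k2^k$. On $\{|y_2|\le2/\varepsilon\}$ we have $|\nabla B|\le n\varepsilon$ and $|D^2B|\le(n\varepsilon)^2$. Take $L$ so small that $n\varepsilon\le1$, and take $R\in\varepsilon^{-1}\mathbb N$. Tile $P$ by squares $K$ of side $1/(n\varepsilon)$. Then $\sum_Kp(K)\le CR$.

By (4) and Theorem 2, with $n\varepsilon$ in place of $\varepsilon$,
$$
\Big|M(B;P)-\int_P\gamma(|B|)\Big|\le CR+CR\,\varepsilon^{-1/3}\int_0^1\log^2(e+t^{-k})\,dt\le CR\,\varepsilon^{-1/3}.
$$
Finally, $\int_P\gamma(|B|)-\frac12|P|=2R\varepsilon^{-1}\int_0^1g(t^k)\,dt$. Dividing by $R$ and letting $R\to\infty$,
$$
L^{1/3}E_k(L)=2\varepsilon^{-1}\int_0^1g(t^k)\,dt+O(\varepsilon^{-1/3}).
$$
This is the assertion. ∎

## 6. Proof of Theorem 3

Extend $B_0$ from a neighbourhood of $\overline\Omega$ to a function in $C_c^2(\mathbb R^2)$. Fix a small bounded neighbourhood $\Omega'$ of $\overline\Omega$. Constants may depend on these data.

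Put $\Omega_\kappa=\kappa\Omega$ and $B(y)=\sigma B_0(y/\kappa)$. Rescaling by $y=\kappa x$ gives
$$
E_{\rm gs}+\tfrac12|\Omega_\kappa|=\inf_{(u,A)}\int_{\Omega_\kappa}\big(e_A(u)+\kappa^2|\operatorname{curl}A-B|^2\big)\le M(B;\Omega_\kappa).\tag{18}
$$
It is standard that a minimizer $(u,A)$ exists and satisfies $|u|\le1$; see [FH].

**Step 1: smoothing the induced field.** Test the equation for $u$ against $\chi^2u$, where $\chi$ is a cutoff at unit scale. This gives
$$
\int_{\Omega_\kappa}\chi^2|\nabla_Au|^2\le\int_{\Omega_\kappa}\big(\chi^2+2\chi|\nabla\chi||\nabla_Au|\big).
$$
So the $L^2$ norm of $\nabla_Au$ on the intersection of $\Omega_\kappa$ with any unit disc is at most $C$.

Let $H=\operatorname{curl}A-B$ in $\Omega_\kappa$, and $H=0$ outside. Varying $A$ gives
$$
\kappa^2\int_{\mathbb R^2}H\operatorname{curl}\xi=\int_{\Omega_\kappa}\operatorname{Im}(\bar u\nabla_Au)\cdot\xi\qquad\text{for all }\xi\in C_c^\infty(\mathbb R^2;\mathbb R^2).
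$$
Hence $H\in H^1(\mathbb R^2)$, and the $L^2$ norm of $\nabla H$ on any unit disc is at most $C\kappa^{-2}$.

Let $\rho$ be a smooth radial probability density supported in the unit disc. Then
$$
|\nabla(\rho*H)|+|D^2(\rho*H)|\le C\kappa^{-2},\qquad|\rho*H|\le C\kappa^{-1}.\tag{19}
$$
The second bound follows from the first, since the support has diameter $O(\kappa)$.

By Newton's theorem, $G=\frac1{2\pi}(\log|\cdot|-\rho*\log|\cdot|)$ is supported in the closed unit disc. It belongs to $L^2$, and $\Delta G=\delta_0-\rho$. So $a=G*(-\partial_2H,\partial_1H)$ satisfies
$$
|a|\le C\kappa^{-2},\qquad\operatorname{curl}a=H-\rho*H .
$$
Thus $A-a$ has field $\tilde B=B+\rho*H$ in $\Omega_\kappa$, and
$$
\int_{\Omega_\kappa}|e_{A-a}(u)-e_A(u)|\le\int_{\Omega_\kappa}\big(2|a||\nabla_Au|+|a|^2\big)\le C .
$$
Since $\Omega_\kappa$ is simply connected, $A-a$ is gauge equivalent to a $C^1$ potential of $\tilde B$. Using (3) and $p(\Omega_\kappa)\le C\kappa$, we get
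$$
E_{\rm gs}+\tfrac12|\Omega_\kappa|\ge M(\tilde B;\Omega_\kappa)-C\kappa.\tag{20}
$$

**Step 2: applying Theorem 2.** Put $\bar\sigma=\max(1,\sigma)$ and $\varepsilon=C_0\bar\sigma/\kappa$, with $C_0$ large. For $c=1/C_0$ and large $\kappa$, we have $\varepsilon\le1$ in both cases of the theorem. By (19), both $B$ and $\tilde B$ satisfy the derivative bounds of Theorem 2 on all of $\mathbb R^2$.

In a grid of side $1/\varepsilon$, let $U$ be the union of the open squares $K$ whose closures meet $\overline{\Omega_\kappa}\cap\{|B|\le2\}$. For $C_0$ large,
$$
U\subset\kappa\Omega'\cap\{|B|\le4\}.
$$
On $\Omega_\kappa\setminus\overline U$ both fields have modulus at least 1, so (5) applies there.

Apply Theorem 2 to each $\Omega_\kappa\cap K$ and sum using (2) and (4). The cutting cost $C/\varepsilon$ of each square is at most $C\varepsilon^{2/3}|K|$. Also $\lambda(\tilde B)\asymp\lambda(B)$ by (13) and (19). For $B'\in\{B,\tilde B\}$ we obtain
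$$
\Big|M(B';\Omega_\kappa)-\int_{\Omega_\kappa}\gamma(|B'|)\Big|\le C\kappa+C\varepsilon^{2/3}\int_U\lambda(B)^2 .
$$

By concavity of $\gamma$ and (1),
$$
\big|\gamma(|\tilde B|)-\gamma(|B|)\big|\le\gamma(C/\kappa)\le C\varepsilon^{2/3},
$$
and this difference vanishes on $\Omega_\kappa\setminus\overline U$. Combining these bounds with (18) and (20),
$$
|\mathcal R|\le C\kappa+C\kappa^{4/3}\bar\sigma^{2/3}\int_{\Omega'\cap\{\sigma|B_0|\le4\}}\log^2\Big(e+\frac1{\sigma|B_0|+\kappa^{-1/3}}\Big)dx.\tag{21}
$$

Part (b) follows at once from (21).

For (a), choose $\Omega'$ so that $|B_0|+|\nabla B_0|>0$ on its closure. Then $|\Omega'\cap\{|B_0|\le s\}|\le Cs$ for all $s>0$. A dyadic decomposition in $\sigma|B_0|$ bounds the integral in (21) by
$$
C\sigma^{-1}\sum_{j\ge0}(1+j)^22^{-j}\le C/\sigma .
$$
Since $\bar\sigma\le C\sigma$, and $\kappa\le\kappa^{4/3}\sigma^{-1/3}$ for $\sigma\le\kappa$, this proves (a). ∎

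## References

Theorem numbers refer to the arXiv versions.

[A1] K. Attar, *The ground state energy of the two dimensional Ginzburg–Landau functional with variable magnetic field*, Ann. Inst. H. Poincaré Anal. Non Linéaire 32 (2015), 325–345. arXiv:1312.3569.

[A2] K. Attar, *Energy and vorticity of the Ginzburg–Landau model with variable magnetic field*, Asymptot. Anal. 93 (2015). arXiv:1411.5479.

[FH] S. Fournais, B. Helffer, *Spectral Methods in Surface Superconductivity*, Birkhäuser, 2010.

[FK] S. Fournais, A. Kachmar, *The ground state energy of the three dimensional Ginzburg–Landau functional. Part I: Bulk regime*, Comm. Partial Differential Equations 38 (2013). arXiv:1109.1287.

[HK1] B. Helffer, A. Kachmar, *The Ginzburg–Landau functional with vanishing magnetic field*, Arch. Ration. Mech. Anal. 218 (2015). arXiv:1407.0783.

[HK2] B. Helffer, A. Kachmar, *From constant to non-degenerately vanishing magnetic fields in superconductivity*, Ann. Inst. H. Poincaré Anal. Non Linéaire 34 (2017), 423–438. arXiv:1503.08529.

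[K] A. Kachmar, *The ground state energy of the three dimensional Ginzburg–Landau model in the mixed phase*, J. Funct. Anal. 261 (2011). arXiv:1010.1896.

[KN] A. Kachmar, M. Nasrallah, *On the Ginzburg–Landau energy with a magnetic field vanishing along a curve*, arXiv:1701.03697.

[LLS] M. Lewin, E. H. Lieb, R. Seiringer, *Floating Wigner crystal with no boundary charge fluctuations*, Phys. Rev. B 100 (2019), 035127.

[SS] E. Sandier, S. Serfaty, *The decrease of bulk-superconductivity close to the second critical field in the Ginzburg–Landau model*, SIAM J. Math. Anal. 34 (2003), 939–956.
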